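\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\hat{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Oscillation, uniqueness and failure of the representation for $G$-martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Song's alternating functional is strictly positive on every non-symmetric difference of two $G$-martingales, in any dimension and without non-degeneracy, and we compute it exactly on integrals against $\langle B\rangle$. We also show that the finite variation part in Peng's representation always exists under a dense set of laws, but that it can fail to exist under Wiener measure, with any measurable integrand, for a smooth terminal value.
\end{abstract}

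{\bf MSC-classification}: 60G48, 60G44

\section{Introduction}

Peng [P07b] observed that for $\eta\in M^1_G(0,T)$ the process
$$K_t(\eta)=\int_0^t\eta_s:d\langle B\rangle_s-\int_0^t2G(\eta_s)ds$$
is a non-increasing $G$-martingale. He conjectured that the finite variation part of $\E_t[\xi]$, $\xi\in L^2_G$, is always of this form. That part was later constructed in [STZ11] and [Song11], but without an integrand $\eta$.

To prove that $\eta$ is unique, Song [Song12] introduced
$$\delta_n=\sum_{i=0}^{n-1}(-1)^i1_{]\frac{iT}n,\frac{(i+1)T}n]},\qquad
d(X)=\limsup_{n\to\infty}\E\Big[\int_0^T\delta_n(s)dX_s\Big].$$
His main theorem says that, in dimension one, $d(\int\eta\,d\langle B\rangle)>0$ for every non-zero $\eta\in M^1_G(0,T)$. Peng, Song and Zhang [PSZ14] obtained two-sided bounds for non-degenerate matrix intervals, and a representation on a subspace of terminal values. For general non-increasing $G$-martingales $K,L$, in dimension one and with $\underline\sigma>0$, [Song19] shows that $K-L$ cannot be a non-zero integral $\int\zeta ds$ with $\zeta\in M^1_G(0,T)$.

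The closest work is [Song26], in the same setting as [Song19]. It separates $K$ from $L$ by a larger functional $\mathcal D$, which takes absolute values, localizes in time, and ranges over unbalanced weights whose positive part may be arbitrarily short. It also disproves Peng's conjecture in $M^1_G(0,T)$, by an example of the form $K(\eta)$ with a bounded adapted $\eta\notin M^1_G(0,T)$.

We show that the original functional is enough, even with the upper limit replaced by
$$\underline d(X)=\liminf_{n\to\infty}\E\Big[\int_0^T\delta_n(s)dX_s\Big].$$
In any dimension and for any $G$, our main result is the following:

\medskip
{\it If $Y,Y'$ are $G$-martingales, then $\underline d(Y-Y')>0$ unless $Y-Y'$ is a symmetric $G$-martingale.}
\medskip

\noindent We also give an exact formula for $d(\int\eta:d\langle B\rangle)$ and find all $G$ for which $\eta$ is unique. We then ask whether Peng's conjecture can be saved by allowing arbitrary measurable integrands and only smooth terminal values. It cannot: the finite variation part may charge a Cantor set. Nevertheless, every $G$-martingale with finite variation has the conjectured form under a dense set of laws.

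The idea of freezing a $G$-martingale on a part of each small cell comes from [Song19], and that of freezing $K$ and $L$ separately from [Song26]. Those papers compensate the change of volatility on the rest of the cell, which needs room around the reference volatility and hence unbalanced weights. We replace compensation by an iteration that reduces its cost geometrically.

Section 2 fixes the setting. Section 3 contains the statements and their corollaries. The positive theorems are proved in Section 4, and the counterexample is built in Section 5.

\section{Preliminaries}

We refer to [P10] for the basic theory. Let $\Omega=C_0([0,T];\mathbb R^q)$ carry the supremum norm, the canonical process $B$ and its filtration $(\cF_t)$. Let $S_q$ be the space of symmetric matrices, with $A:A'=Tr(AA')$. Fix a non-empty compact convex set $\Gamma\subset S_q^+$ and put $G(A)=\frac12\max_{\gamma\in\Gamma}A:\gamma$. Nothing else is assumed about $\Gamma$. If $q=1$ we write $\Gamma=[\underline\sigma^2,\overline\sigma^2]$.

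\head{Definition 2.1} $L^1_G(\Omega_t)$ is the completion, under $\E[|\cdot|]$, of the bounded Lipschitz cylinder functions of the path up to time $t$, and $L^1_G=L^1_G(\Omega_T)$. The space $M^1_G(0,T)$ is the completion, under $\E[\int_0^T|\cdot|ds]$, of the adapted step processes with such coefficients. Its elements are scalar or $S_q$-valued according to context.

A {\it $G$-martingale} is a process $Y_t=\E_t[Y_T]$ with $Y_T\in L^1_G$. It is {\it symmetric} if $-Y$ is also a $G$-martingale. It has {\it finite variation} if its paths are quasi-surely continuous and of finite variation.

\head{Theorem 2.2} ([DHP11]; [DNS12, Proposition 3.5 and Remark 3.6]) Let $\cP$ be the convex, weakly compact set of laws under which $B$ is a martingale, $\langle B\rangle_t=\int_0^ta_sds$, and $a_s\in\Gamma$ a.e. Then $C_b(\Omega)\subset L^1_G$ and
$$\E[\xi]=\max_{P\in\cP}E_P[\xi],\qquad \xi\in L^1_G.$$

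We use pathwise versions of $\langle B\rangle$ and $a$, common to all $P\in\cP$. For $\xi\in L^1_G$ the map $P\mapsto E_P[\xi]$ is continuous, being a uniform limit of continuous maps. We write $\cP(s,P)$ for the compact convex set of $Q\in\cP$ that agree with $P$ on $\cF_s$. The following facts are standard; we indicate why they need no non-degeneracy.

\head{Lemma 2.3} Let $Y$ be a $G$-martingale, $P\in\cP$ and $s\in[0,T]$.

(i) $Y$ is a $P$-supermartingale, and $E_P[Y_s]=\max_{Q\in\cP(s,P)}E_Q[Y_T]$.

(ii) There is $Q\in\cP(s,P)$ under which $(Y_t)_{t\ge s}$ is a martingale.

(iii) The map $t\mapsto Y_t$ is continuous in $L^1_G$.

\head{Proof.} For a bounded Lipschitz cylinder function $\xi$, the definition of $\E_s$ and Theorem 2.2 give
$$\E_s[\xi](\omega)=\max_{Q\in\cP}E_Q\big[\xi(\omega_{\cdot\wedge s}+B_{(\cdot-s)^+})\big].$$
This yields (iii) for $Y_T=\xi$. The set $\cP$ is stable under conditioning and measurable pasting [NvH13, Section 4]. Conditioning gives $E_P[\xi|\cF_s]\le\E_s[\xi]$, and pasting a Borel selection of maximizers gives the equality in (i). These statements extend to $L^1_G$ by density, the maximum being attained by compactness. Under a maximizer, $Y$ is a supermartingale with constant mean after $s$, which is (ii). $\Box$

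\medskip
The integral $\int_0^T\delta_ndX$ is a finite sum of increments, so it makes sense for every $L^1_G$-valued process $X$. As in [Song12], approximation by step processes gives
\begin{equation}\label{ds}
\lim_{n\to\infty}\E\Big[\Big|\int_0^T\delta_n(s)\zeta_sds\Big|\Big]=0,\qquad\zeta\in M^1_G(0,T).
\end{equation}

\section{Main results}

Let $\mathcal C=\{(a,c)\in S_q\times S_q:a+c\in\Gamma,\ a-c\in\Gamma\}$, a compact convex set, and put
$$\rho(a,A)=\max\{A:c\ |\ (a,c)\in\mathcal C\},\qquad a\in\Gamma,\ A\in S_q.$$
The function $\rho$ is upper semicontinuous and concave in $a$. In $A$ it is a seminorm, bounded by $|A|\max_{\Gamma}|\gamma|$.

\head{Proposition 3.1} For every $\eta\in M^1_G(0,T)$,
\begin{equation}\label{formula}
\lim_{n\to\infty}\E\Big[\int_0^T\delta_n(s)\eta_s:d\langle B\rangle_s\Big]
=\sup_{P\in\cP}E_P\Big[\int_0^T\rho(a_s,\eta_s)ds\Big].
\end{equation}

\head{Proof.} Both sides are Lipschitz in $\eta$, uniformly in $n$, so we may take for $\eta$ a step process with bounded Lipschitz cylinder coefficients. Consider partitions $\pi$ into intervals $J_i=]t_i,t_{i+1}]$ whose endpoints include all the times occurring in $\eta$. Let $\eta_i$ be the value of $\eta$ on $J_i$. Put $\tilde\delta_n=\delta_n$ on each interval $]2jT/n,(2j+2)T/n]$ that is contained in a single $J_i$, and $\tilde\delta_n=0$ elsewhere. Then
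$$\int_{J_i}\tilde\delta_nds=0,\qquad\int_0^T|\delta_n-\tilde\delta_n|ds\to0.$$
So for fixed $\pi$ we may replace $\delta_n$ by $\tilde\delta_n$ in (\ref{formula}).

1. {\it Upper bound.} Let $\bar a_i$ and $c_i$ be the averages over $J_i$ of $a_s$ and $\tilde\delta_n(s)a_s$. The weights $1\pm\tilde\delta_n$ are non-negative with average one, so $(\bar a_i,c_i)\in\mathcal C$. Hence
$$\int_0^T\tilde\delta_n\eta:d\langle B\rangle\le\Theta_\pi:=\sum_i|J_i|\rho(\bar a_i,\eta_i).$$
The variable $\Theta_\pi$ is a bounded upper semicontinuous function of finitely many elements of $L^1_G$. Such a function is a decreasing limit of Lipschitz functions, so $P\mapsto E_P[\Theta_\pi]$ is upper semicontinuous.

Along nested partitions with mesh tending to zero, $\Theta_\pi$ decreases, by concavity. Its limit is at most $\int_0^T\rho(a_s,\eta_s)ds$, by Lebesgue's differentiation theorem, semicontinuity and Fatou's lemma. For a decreasing sequence of upper semicontinuous functions on a compact set, the limit of the maxima is the maximum of the limit. This proves the upper bound.

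2. {\it Lower bound.} Fix $P\in\cP$. By Borel selection there is an adapted process $c$ with $(a_s,c_s)\in\mathcal C$ and $\eta_s:c_s=\rho(a_s,\eta_s)$. On an extension of the space, $B=\int a^{1/2}dW$ for a Brownian motion $W$. Approximate $(a,c)$ in $L^2(ds\otimes P)$ by adapted step processes $(a^k,c^k)$. After projection we may assume that they take values in $\mathcal C$. Then $X^k=\int(a^k)^{1/2}dW$ tends to $B$ uniformly in probability, and
$$\ell_k:=E\Big[\int_0^T\eta_s(X^k):c^k_sds\Big]\to E_P\Big[\int_0^T\rho(a_s,\eta_s)ds\Big].$$

Fix $k$, and take $\pi$ so fine that $(a^k,c^k)$ has a single value $(\alpha_i,\beta_i)$ on each $J_i$. Let $\Delta_i$ be the increment of $X^k$ over $J_i$. Given $(\alpha_j,\beta_j,\Delta_j)_{j<i}$ and $(\alpha_i,\beta_i)$, it has law $N(0,|J_i|\alpha_i)$.

We construct a process $X'$ from a new Brownian motion $W'$ and independent randomization. At time $t_i$, draw $(\alpha'_i,\beta'_i)$ from the conditional law of $(\alpha_i,\beta_i)$ given $(\alpha_j,\beta_j,\Delta_j)_{j<i}$, evaluated at the primed variables. On $J_i$ put
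$$dX'_s=(\alpha_i'+\tilde\delta_n(s)\beta'_i)^{1/2}dW'_s .$$
Since $\int_{J_i}\tilde\delta_nds=0$, the increment $\Delta'_i$ of $X'$ is conditionally $N(0,|J_i|\alpha'_i)$. By induction, the primed and unprimed sequences have the same law. The law of $X'$ belongs to $\cP$, and $\eta_i$ is a function of the increments before $t_i$. Therefore
$$\E\Big[\int_0^T\tilde\delta_n\eta:d\langle B\rangle\Big]\ge\sum_iE[\eta_i(X^k):\beta_i]\int_{J_i}\tilde\delta_n^2ds.$$
The right side tends to $\ell_k$ as $n\to\infty$. Now let $k\to\infty$. $\Box$

\head{Remark 3.2} (i) For $q=1$ the formula reads
$$d\Big(\int\eta\,d\langle B\rangle\Big)=\sup_{P\in\cP}E_P\Big[\int_0^T|\eta_s|\min(a_s-\underline\sigma^2,\overline\sigma^2-a_s)ds\Big].$$
Let $G_\varepsilon$ correspond to $[\underline\sigma^2+\varepsilon,\overline\sigma^2-\varepsilon]$. The bounds $\varepsilon\E_{G_\varepsilon}[\int_0^T|\eta_s|ds]$ from below and $\frac12(\overline\sigma^2-\underline\sigma^2)\E[\int_0^T|\eta_s|ds]$ from above, found in [Song12], can be read off from it.

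(ii) For constant $\eta$ and non-degenerate matrix intervals, [PSZ14, Section 3] describes the limit through a PDE. Perturbations that preserve the law on a grid, as in Step 2, go back to [Song12]. A similar randomization appears in [DNS12].

\medskip
The next theorem assumes no integral representation. It is proved in Section 4.

\head{Theorem 3.3} Let $Y,Y'$ be $G$-martingales. Then $\underline d(Y-Y')\ge0$, and equality holds if and only if $Y-Y'$ is a symmetric $G$-martingale.

\head{Corollary 3.4} Let $Y,Y'$ be $G$-martingales. If $Y-Y'$ has continuous paths of finite variation and is not constant in time, then $\underline d(Y-Y')>0$. In particular:

(i) $\underline d(K)>0$ for every non-constant $G$-martingale $K$ with finite variation;

(ii) if $Y_t-Y'_t=\int_0^t\zeta_sds$ for all $t$, with $\zeta\in M^1_G(0,T)$, then $\zeta=0$ and $Y=Y'$.

\head{Proof.} A symmetric $G$-martingale is a martingale under every $P\in\cP$, by Lemma 2.3(i). If it is continuous and of finite variation, it is constant. For (ii) use (\ref{ds}). $\Box$

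\medskip
Part (ii) extends the theorem of [Song19] to every $q$ and $\Gamma$. Every $X$ with $\mathcal D(X)=0$ satisfies $\E[|\int_0^T\delta_{2n}dX|]\to0$. So the corollary also contains the conclusion of [Song26, Theorem 4.3] that $\mathcal D(K-L)=0$ forces $K=L$.

Let $\mathcal N=\{A\in S_q:G(A)+G(-A)=0\}$. This is the linear space of matrices $A$ for which $A:\gamma$ is constant on $\Gamma$.

\head{Corollary 3.5} For $\eta,\eta'\in M^1_G(0,T)$ the following are equivalent:

(a) $K(\eta)=K(\eta')$;

(b) $d(\int(\eta-\eta'):d\langle B\rangle)=0$;

(c) $\eta_s-\eta'_s\in\mathcal N$, $ds\otimes P$-a.e. for every $P\in\cP$.

\noindent Thus the representation is unique in $M^1_G(0,T)$ if and only if $\Gamma$ has non-empty interior in $S_q$.

\head{Proof.} Put $\theta=\eta-\eta'$. By (\ref{ds}), (a) implies (b). Assume (b). The right side of (\ref{formula}) is even in the integrand, so (\ref{ds}) gives $\underline d(K(\theta))=\underline d(K(-\theta))=0$. By Corollary 3.4, $K(\theta)=K(-\theta)=0$. Adding these identities gives $\int_0^T(G(\theta_s)+G(-\theta_s))ds=0$, which is (c). Finally, if $A\in\mathcal N$ and $a\in\Gamma$, then $2G(A'+A)=2G(A')+A:a$ for all $A'$. So (c) implies (a). $\Box$

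\medskip
We turn to existence. For a $G$-martingale $Y$, let $\cP_Y$ be the set of $P\in\cP$ for which there is a constant $M$ such that
$$E_P[Y_u-Y_v|\cF_u]\le M(v-u),\qquad0\le u\le v\le T.$$

\head{Theorem 3.6} For every $G$-martingale $Y$, the set $\cP_Y$ is weakly dense in $\cP$. If $Y$ has finite variation, there is one adapted process $\eta$ such that, under every $P\in\cP_Y$, $\eta$ is essentially bounded and $Y=Y_0+K(\eta)$ a.s.

\medskip
The dense set cannot be replaced by $\cP$, however smooth the terminal value is. Let $C_b^\infty(\Omega)$ be the space of bounded functions on $\Omega$ with bounded Fr\'echet derivatives of all orders.

\head{Theorem 3.7} Let $q=1$ and $\underline\sigma\le\sigma_0<\overline\sigma$. Let $P^0$ be the law of Brownian motion with variance $\sigma_0^2$ per unit time. There is $\xi\in C_b^\infty(\Omega)$ such that $t\mapsto E_{P^0}[\E_t[\xi]]$ is not absolutely continuous. Consequently, there are no progressively measurable $Z,\eta$ such that, $P^0$-a.s., $\int_0^T(Z_s^2+|\eta_s|)ds<\infty$ and
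\begin{equation}\label{rep}
\E_t[\xi]=\E[\xi]+\int_0^tZ_sdB_s+K_t(\eta),\qquad t\in[0,T].
\end{equation}

\head{Remark 3.8} (i) If no continuity in $\omega$ is required, there is a short example. Let $\psi$ be the Cantor function, extended by $1$ on $[1,\infty)$. Then $-\psi(\overline\sigma^2t-\langle B\rangle_t)$ is non-increasing and stays constant while the volatility is $\overline\sigma$. It is therefore a $G$-martingale, and it is singular under $P^0$. The work in Theorem 3.7 lies in making $\xi$ smooth.

(ii) If $\Gamma$ has more than one point, then some projection $e\cdot B$ is a one-dimensional $G$-Brownian motion with $\underline\sigma<\overline\sigma$. So the counterexample exists for every nonlinear $G$.

(iii) Theorem 3.3 is qualitative. We do not know whether $d(K)\ge c_\varepsilon\E_{G_\varepsilon}[-K_T]$, with $c_\varepsilon>0$, holds for all non-increasing $G$-martingales starting from zero. For unbalanced weights a bound of this type is proved in [Song26], and our results do not contain it.

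\section{Proofs of Theorems 3.3 and 3.6}

We need two lemmas. Call $\xi$ a {\it test variable} if
$$\xi=\varphi(B_{t_1}-B_{t_0},\dots,B_{t_m}-B_{t_{m-1}}),\qquad0=t_0<\dots<t_m=T,$$
with $\varphi\in C_b^2$. Test variables are dense in $L^1_G$.

\head{Lemma 4.1} Let $\xi$ be a test variable and $U_t=\E_t[\xi]$. There is $w\in L^1(0,T)$, $w\ge1$, such that for all $P\in\cP$ and $s\le t$,
$$0\le U_s-E_P[U_t|\cF_s]\le\int_s^tw(r)dr.$$

\head{Proof.} It is enough to treat $t_{i-1}\le s<t\le t_i$. Write $y$ for the first $i-1$ increments. Then $U_{t_i}=\varphi_i(y,B_{t_i}-B_{t_{i-1}})$, where $\varphi_i$ is a supremum of averages of $\varphi$ over its later variables. Hence, for some $C$, the function $\varphi_i(y,\cdot)$ is $C$-Lipschitz and $\varphi_i(y,\cdot)+C|\cdot|^2$ is convex.

For $r\in[t_{i-1},t_i]$, scaling gives $U_r=u(r,y,B_r-B_{t_{i-1}})$, where
$$u(r,y,x)=\E\big[\varphi_i\big(y,x+\sqrt{t_i-r}\,B_T/\sqrt T\big)\big].$$
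So $u(r,y,\cdot)+C|\cdot|^2$ is convex, and
$$|u(s,y,x)-u(t,y,x)|\le C'(\sqrt{t_i-s}-\sqrt{t_i-t}).$$
By the conditional Jensen inequality,
$$E_P[U_t|\cF_s]\ge u(t,y,B_s-B_{t_{i-1}})-CE_P[|B_t-B_s|^2|\cF_s].$$
We may thus take $w(r)=C''(1+(t_i-r)^{-1/2})$ on $]t_{i-1},t_i[$. $\Box$

\medskip
The second lemma limits the drift of $Y-Y'$, at a small cost measured by $U$.

\head{Lemma 4.2} Let $Y,Y'$ be $G$-martingales, $D=Y-Y'$ and $S=Y+Y'$. Let $U,w$ be as in Lemma 4.1. For $P\in\cP$, $s<t$, $M\ge0$ and $R>0$, there is $Q\in\cP(s,P)$ such that
\begin{equation}\label{lip}
|E_Q[D_v-D_u|\cF_u]|\le M(v-u),\qquad s\le u\le v\le t,
\end{equation}
and, if $M>0$,
\begin{equation}\label{cost}
E_Q[U_s-U_t]\le\frac RME_Q[S_s-S_t]+\int_s^t(w-R)^+dr.
\end{equation}

\head{Proof.} Consider first a single interval $[u,v]$, and put $m=M(v-u)$. By Lemma 2.3 there are $Q_0,Q_1,Q_2\in\cP(u,P)$ under which $U$, $Y$ and $Y'$, respectively, are martingales after $u$. Put $x_j=E_{Q_j}[D_v-D_u|\cF_u]$. Since $Y$ and $Y'$ are always supermartingales, $x_2\le0\le x_1$.

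Let $\Lambda=\{|x_0|>m\}$. Choose $\cF_u$-measurable weights $\theta_j\ge0$, with sum one, such that
$$\theta_0=1\ \text{ off }\Lambda,\qquad\sum_j\theta_jx_j=m\,\mathrm{sgn}(x_0)\ \text{ on }\Lambda.$$
This is done by mixing $x_0$ with $x_2$ on $\{x_0>m\}$, and with $x_1$ on $\{x_0<-m\}$. The measure $dQ=\sum_j\theta_jdQ_j$ belongs to $\cP(u,P)$. It satisfies $|E_Q[D_v-D_u|\cF_u]|\le m$, with equality on $\Lambda$.

The supermartingale property also gives $|E_Q[D_v-D_u|\cF_u]|\le E_Q[S_u-S_v|\cF_u]$. Hence $mP(\Lambda)\le E_Q[S_u-S_v]$. Off $\Lambda$ we have $E_Q[U_u-U_v|\cF_u]=0$. So, for $M>0$, Lemma 4.1 gives
$$E_Q[U_u-U_v]\le P(\Lambda)\int_u^vw\,dr\le\frac RME_Q[S_u-S_v]+\int_u^v(w-R)^+dr.$$

Now divide $[s,t]$ into $2^k$ equal intervals and apply this construction to them in turn, each time starting from the measure just obtained. Later steps do not change the law of the earlier part of the path. The resulting $Q^k\in\cP(s,P)$ satisfies (\ref{cost}), and it satisfies (\ref{lip}) at the grid points.

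Let $Q$ be a limit point of $(Q^k)$. Inequality (\ref{cost}) passes to the limit. Inequality (\ref{lip}) is equivalent to
\begin{equation}\label{weak}
|E_Q[\phi\,(D_v-D_u)]|\le M(v-u)E_Q[\phi]
\end{equation}
for all non-negative $\cF_u$-measurable $\phi\in C_b(\Omega)$, so it passes to the limit when $u,v$ are grid points. It extends to all $u<v$ by Lemma 2.3(iii), on approximating $u$ from the right. $\Box$

\head{Proof of Theorem 3.3.} Put $D=Y-Y'$ and $S=Y+Y'$. If $D$ is symmetric, then $\E[\int_0^T\delta_ndD]=0$ for every $n$. It remains to assume $\underline d(D)\le0$ and to prove that $D$ is symmetric. From now on $n$ runs through a subsequence along which
\begin{equation}\label{hyp}
\limsup_n\E\Big[\int_0^T\delta_ndD\Big]\le0.
\end{equation}

Write $f_P(t)=E_P[D_t]$. By Lemma 2.3(iii), the family $(f_P)_{P\in\cP}$ is equicontinuous. Say that $P$ is {\it regular up to $s$} if $f_P$ is Lipschitz on $[0,s]$. This depends only on the restriction of $P$ to $\cF_s$.

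Fix a test variable $\xi$, with $U$ and $w$ as in Lemma 4.1. For $\lambda>0$, consider the following property.

\medskip
$\Pi(\lambda)$: {\it whenever $s<t$ and $P$ is regular up to $s$, there is $Q\in\cP(s,P)$, regular up to $t$, such that}
$$f_Q(t)=f_Q(s),\qquad E_Q[U_s-U_t]\le\lambda\int_s^tw\,dr.$$

1. {\it $\Pi(1)$ holds.} Apply Lemma 4.2 with $M=0$, and then Lemma 4.1.

2. {\it $\Pi(\lambda)$ implies $\Pi(2\lambda/3)$.} Fix $s<t$ and $P$ regular up to $s$. Choose $R$, and then $M$, so large that
\begin{equation}\label{choice}
\frac RM\E[S_0-S_T]+\int_0^T(w-R)^+dr\le\frac\lambda6\int_s^tw\,dr.
\end{equation}

Fix a sign $\iota\in\{1,-1\}$. The points $iT/n$ divide $[s,t]$ into cells, on each of which $\delta_n$ is constant. Starting from $P$, construct $Q_n\in\cP(s,P)$ from left to right:
\begin{itemize}
\item on a cell where $\delta_n=\iota$, apply Lemma 4.2 with $M$ and $R$;
\item on a cell where $\delta_n=-\iota$, apply $\Pi(\lambda)$;
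\item on $[t,T]$, if $t<T$, apply Lemma 4.2 with $M=0$.
\end{itemize}
After each step the measure is regular up to the time reached, so $\Pi(\lambda)$ can be applied whenever it is needed.

The function $f_{Q_n}$ has zero increment over each cell where $\delta_n=-\iota$, and it is constant on $[t,T]$. Therefore
$$\E\Big[\int_0^T\delta_ndD\Big]\ge\int_0^T\delta_ndf_{Q_n}=\int_0^s\delta_ndf_P+\iota\big(f_{Q_n}(t)-f_{Q_n}(s)\big).$$
The first term on the right tends to zero, because $f_P$ is a fixed Lipschitz function on $[0,s]$ and $\delta_n\to0$ weakly$^*$ in $L^\infty$.

Next, add the costs over all cells. Since $S$ is a supermartingale, (\ref{cost}) and (\ref{choice}) give
$$E_{Q_n}[U_s-U_t]\le\lambda\int_s^tw1_{\{\delta_n=-\iota\}}dr+\frac\lambda6\int_s^tw\,dr,$$
and the right side tends to $\frac{2\lambda}3\int_s^tw\,dr$. Finally, $|f_{Q_n}(v)-f_{Q_n}(u)|\le M(v-u)$ whenever $u<v$ are endpoints of cells.

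Let $Q^\iota\in\cP(s,P)$ be a limit point of $(Q_n)$. By equicontinuity, $f_{Q^\iota}$ is $M$-Lipschitz on $[s,t]$, so $Q^\iota$ is regular up to $t$. By (\ref{hyp}) and the last two displays,
$$\iota\big(f_{Q^\iota}(t)-f_{Q^\iota}(s)\big)\le0,\qquad E_{Q^\iota}[U_s-U_t]\le\frac{2\lambda}3\int_s^tw\,dr.$$
A suitable convex combination $Q$ of $Q^{1}$ and $Q^{-1}$ has $f_Q(t)=f_Q(s)$. It is regular up to $t$ and obeys the same cost bound. This proves $\Pi(2\lambda/3)$.

3. {\it Every $f_P$ is constant.} By Steps 1 and 2, $\Pi(\lambda)$ holds for every $\lambda>0$ and every test variable. Fix $t>0$, $\varepsilon>0$ and a sign $\iota$. Choose a test variable with $\E[|\xi-\iota D_t|]\le\varepsilon$. Apply $\Pi(\lambda)$ on $[0,t]$, with $\lambda$ small, and continue after $t$ by Lemma 2.3(ii) for $U$. We obtain $Q$ with $E_Q[D_t]=D_0$ and $E_Q[\xi]\ge\E[\xi]-\varepsilon$. Hence
$$\E[\iota D_t]\le\E[\xi]+\varepsilon\le E_Q[\xi]+2\varepsilon\le\iota D_0+3\varepsilon.$$
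As $\varepsilon$ and $\iota$ are arbitrary, $E_P[D_t]=D_0$ for all $P\in\cP$ and all $t$.

4. {\it $D$ is symmetric.} Let $s<t$. Sub-additivity gives $\E_s[\iota D_t]\ge\iota D_s$ for both signs. By Lemma 2.3(i) and Step 3, both sides have mean $\iota D_0$ under every $P\in\cP$. So they are equal quasi-surely. $\Box$

\head{Proof of Theorem 3.6.} The form (\ref{weak}) of the defining inequality shows that $\cP_Y$ is convex. Let $\xi$ be a test variable. Lemma 4.2 on $[0,T]$, with $Y'=0$, gives $Q\in\cP_Y$ such that
$$\E[\xi]-E_Q[\xi]\le\frac RM\E[Y_0-Y_T]+\int_0^T(w-R)^+dr.$$
Letting $M\to\infty$ and then $R\to\infty$, we get $\sup_{\cP_Y}E_Q[\xi]=\E[\xi]$. By density this holds for all $\xi\in C_b(\Omega)$. The Hahn--Banach theorem now shows that $\cP_Y$ is dense in $\cP$.

Suppose that $Y$ has finite variation, and let $P\in\cP_Y$. Then $-Y_t$ and $Y_t+Mt$ are continuous $P$-submartingales of finite variation, so both are non-decreasing. Thus $Y_t=Y_0-\int_0^tk_sds$ with $0\le k\le M$ a.e. Here $k$ can be defined pathwise, independently of $P$, as the left derivative of $-Y$ where this exists and as zero elsewhere.

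It remains to solve for $\eta$, as in [STZ12, Section 3.3]. If $\Gamma$ is a single point, $Y$ is constant and we take $\eta=0$. Otherwise choose $A\notin\mathcal N$. For $a\in\Gamma$, the two numbers $2G(\pm A)\mp A:a$ have the fixed positive sum $2G(A)+2G(-A)$. Dividing $A$ or $-A$ by the larger of them, we obtain a bounded Borel map $H:\Gamma\to S_q$ with $2G(H(a))-H(a):a=1$. Take $\eta_s=k_sH(a_s)$. $\Box$

\section{Proof of Theorem 3.7}

By scaling we may assume $T=2$. We construct a smooth $\xi$ whose conditional expectation at time $1$ is a non-smooth function of the path. That function performs a binary search on the Cantor set for the time at which the volatility rises from $\sigma_0$ to $\overline\sigma$. The choices in the search are made by the optimal volatility on $[1,2]$.

Let $\bar P$ be the law with constant volatility $\overline\sigma$. A {\it Cantor interval of level $n\ge0$} is one of the $2^n$ intervals of length $3^{-n}$ in the construction of the middle-thirds set in $[0,1]$. For such an interval $I$, write $I_0,J_I,I_1$ for its left, middle and right thirds. For a large integer $N$, put
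$$m_n=2^{-n},\quad N_n=N(n+1)^6,\quad\epsilon_n=N_n^{-1/2},\quad r_n=\sum_{k\ge n}\epsilon_k.$$
Then $\sum_nr_n\le2N^{-1/2}$. Constants denoted by $C$ do not depend on $n$, $I$ or $N$.

\medskip
1. {\it Measuring the volatility on a gap.} Let $I$ have level $n$. Divide $J_I$ into $N_n$ intervals of length $\tau_n=3^{-n-1}/N_n$, and let $\Delta_{I,i}$ be the increments of $B$ over them. Put
$$z_{I,i}=\tau_n^{-1/2}\sin\Delta_{I,i},\qquad b_I=\frac\kappa{N_n}\sum_{i=1}^{N_n}|z_{I,i}|-\mu.$$
Here $\kappa>0$ and $\mu\ge0$ are determined by $\kappa\sigma_0\sqrt{2/\pi}=\mu$ and $\kappa\overline\sigma\sqrt{2/\pi}=\mu+\frac12$. We have $b_I\ge-\mu$, and we claim that
\begin{equation}\label{b}
\E[(b_I-\tfrac12)^+]+E_{\bar P}[|b_I-\tfrac12|]+E_{P^0}[|b_I|]\le C\epsilon_n.
\end{equation}
Since $|\sin x-x|\le x^2$, removing the sine changes $b_I$ by at most $C\sqrt{\tau_n}\le C\epsilon_n$ in $L^1_G$. Under any $P\in\cP$, the variable $\tau_n^{-1/2}|\Delta_{I,i}|$ has conditional variance at most $\overline\sigma^2$ and conditional mean at most $\tau_n^{-1/2}\E[|B_{\tau_n}|]=\overline\sigma\sqrt{2/\pi}$. The mean equals $\overline\sigma\sqrt{2/\pi}$ under $\bar P$ and $\sigma_0\sqrt{2/\pi}$ under $P^0$. Orthogonality of martingale differences gives (\ref{b}).

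\medskip
2. {\it Smooth switches.} Let $t_n=2-\frac1{n+1}$. Divide $[t_n,t_{n+1}]$ into $2N_n$ intervals of equal length $h_n$. Let $y_{n,1},\dots,y_{n,2N_n}$ be the increments of $B$ over them, divided by $\sqrt{h_n}$. Each has the $G$-normal law of $B_1$. Put
$$X_n=\frac1{N_n}\sum_{i=1}^{N_n}\cos y_{n,i}.$$
Under $P^0$ and $\bar P$, this variable has variance at most $1/N_n$ and the distinct means $e^{-\sigma_0^2/2}$ and $e^{-\overline\sigma^2/2}$. Choose smooth $\phi_0,\phi_1:\mathbb R\to[0,1]$ with disjoint compact supports, equal to $1$ near the first and the second mean, respectively. Define
$$\Phi_n(x,y)=\E[x\phi_0(X_n)+y\phi_1(X_n)].$$
This function is non-decreasing and $1$-Lipschitz in each variable, and
\begin{gather}
\min(x,y,0)\le\Phi_n(x,y)\le\max(x,y,0),\label{up}\\
\Phi_n(x,y)\ge\max(x,y)-C\epsilon_n(|x|+|y|).\label{low}
\end{gather}
The last inequality follows from Chebyshev's inequality under $P^0$ and $\bar P$.

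Since $\E[\cos B_1]>-\E[-\cos B_1]$, some affine function $g$ of the cosine satisfies $\E[g(B_1)]=\E[-g(B_1)]=1$. Then $\E[zg(B_1)]=|z|$ for all real $z$. For $I$ of level $n$, put
$$\tilde b_I=\frac\kappa{N_n}\sum_{i=1}^{N_n}z_{I,i}\,g(y_{n,N_n+i})-\mu.$$

\medskip
3. {\it The terminal value.} Set $\xi_I=0$ at some level $k$, and define at levels $n<k$
\begin{equation}\label{xi}
\xi_I=\phi_0(X_n)(\xi_{I_0}+m_n\tilde b_I)+\phi_1(X_n)\xi_{I_1}.
\end{equation}
We call these the truncated variables, and let $k\to\infty$. For $I=[0,1]$ the limit is the series
$$\xi=\sum_{n\ge0}m_n\sum_{I\text{ of level }n}p_I\,\phi_0(X_n)\,\tilde b_I,\qquad p_I=\prod_{j<n}\phi_{i_j}(X_j),$$
where $(i_0,\dots,i_{n-1})\in\{0,1\}^n$ is the address of $I$.

The supports of $\phi_0$ and $\phi_1$ are disjoint. So, near any $\omega$, at most one $p_I$ of each level is not identically zero. By Leibniz's rule, the Fr\'echet derivative of order $l\ge0$ of the $n$-th term is bounded by
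$$C_l\,m_n\tau_n^{-1/2}\big((n+2)h_n^{-1/2}\big)^l.$$
For fixed $N$ and $l$, this is at most $(\sqrt3/2)^n$ times a polynomial in $n$. Thus $\xi\in C_b^\infty(\Omega)$. The same bound shows that every $\xi_I$ converges uniformly as $k\to\infty$, and that the limits tend uniformly to zero as the level of $I$ grows.

For $I$ of level $n$, let $V_I=\E_{t_n}[\xi_I]$. We claim that $V_I$ depends only on the increments of $B$ inside $I$, and that
\begin{equation}\label{V}
V_I=\Phi_n(V_{I_0}+m_nb_I,\ V_{I_1}).
\end{equation}
For the truncated variables, argue by backward induction. At most one of the non-negative factors $\phi_0(X_n)$, $\phi_1(X_n)$ is non-zero. So applying $\E_{t_{n+1}}$ to (\ref{xi}) replaces $\xi_{I_0},\xi_{I_1}$ by $V_{I_0},V_{I_1}$. Integrating out $y_{n,2N_n},\dots,y_{n,N_n+1}$, one at a time, replaces $\tilde b_I$ by $b_I$. Integrating out $X_n$ gives (\ref{V}). The claim passes to the uniform limit.

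\medskip
4. {\it The size of $V_I$.} For $I$ of level $n$,
\begin{equation}\label{size}
E_{P^0}[V_I^+]+\E[(V_I-m_n)^+]+E_{\bar P}[(m_n-V_I)^+]\le Cm_nr_n.
\end{equation}
Indeed, (\ref{up}) and (\ref{V}) give
\begin{align*}
V_I^+&\le V_{I_0}^++V_{I_1}^++m_n|b_I|,\\
(V_I-m_n)^+&\le(V_{I_0}-m_{n+1})^++(V_{I_1}-m_{n+1})^++m_n(b_I-\tfrac12)^+.
\end{align*}
Iterate these inequalities for the truncated variables. By (\ref{b}), each of the $2^{j-n}$ descendants of level $j$ contributes at most $Cm_j\epsilon_j$. Passing to the limit bounds the first two terms of (\ref{size}).

The same induction, with the lower bound in (\ref{up}), gives $V_I\ge-2\mu m_n$. Hence $\E[|V_I|]\le Cm_n$, and also $\E[|b_I|]\le C$. By (\ref{low}),
\begin{equation}\label{e}
V_I\ge\max(V_{I_0}+m_nb_I,\ V_{I_1})-e_I,\quad\text{where }e_I\ge0,\ \E[e_I]\le Cm_n\epsilon_n.
\end{equation}
Therefore
$$(m_n-V_I)^+\le(m_{n+1}-V_{I_0})^++m_n|b_I-\tfrac12|+e_I.$$
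Iterating along the leftmost descendants bounds the third term of (\ref{size}), since the remainder tends uniformly to zero.

\medskip
5. {\it The gaps carry little variation.} Put $V=V_{[0,1]}=\E_1[\xi]$ and $F(t)=E_{P^0}[\E_t[\xi]]$. The function $F$ is continuous and non-increasing. By (\ref{size}),
\begin{equation}\label{total}
F(0)-F(1)\ge E_{\bar P}[V]-E_{P^0}[V]\ge1-CN^{-1/2}.
\end{equation}

Let $I=[u,v]$ have level $n$ and gap $J_I=]s,t[$. Let $V^*$ be the variable obtained from the recursion (\ref{V}) for $V$ when $V_I$ is replaced by the constant $m_{n+1}$. Each $\Phi_j$ is monotone and $1$-Lipschitz in each variable, so
$$-(m_{n+1}-V_I)^+\le V-V^*\le(V_I-m_{n+1})^+.$$
The variable $V^*$ involves no increment inside $I$. Hence $H:=\E_v[V^*]$ is $\cF_u$-measurable, and $\E_s[V^*]=H$. By (\ref{up}),
$$(V_I-m_{n+1})^+\le V_{I_0}^++m_n(b_I-\tfrac12)^++(V_{I_1}-m_{n+1})^+.$$
The first term on the right is $\cF_s$-measurable, and the other two depend only on increments after $s$. So (\ref{b}) and (\ref{size}) give
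$$F(s)\le E_{P^0}[H]+Cm_nr_n.$$

Now let $Q$ have volatility $\sigma_0$ before $t$ and $\overline\sigma$ after $t$. Under $Q$, the variable $V_{I_1}$ has the same law as under $\bar P$. Since $V_I$ is $\cF_v$-measurable, (\ref{e}) and (\ref{size}) give
\begin{align*}
F(t)=E_Q[\E_t[V]]\ge E_Q[\E_v[V]]&\ge E_Q[H-(m_{n+1}-V_I)^+]\\
&\ge E_{P^0}[H]-E_{\bar P}[(m_{n+1}-V_{I_1})^+]-\E[e_I]\\
&\ge E_{P^0}[H]-Cm_nr_n.
\end{align*}
Thus $F(s)-F(t)\le Cm_nr_n$. The total decrease of $F$ over all the gaps is at most
$$C\sum_n2^nm_nr_n\le CN^{-1/2}.$$
Comparing with (\ref{total}), the measure $-dF$ gives mass at least $1-CN^{-1/2}$ to the Cantor set. For large $N$, therefore, $F$ is not absolutely continuous.

\medskip
6. {\it No representation exists.} Suppose that (\ref{rep}) holds. Since $\xi$ is bounded and $K(\eta)\le0$, the local martingale $\int ZdB$ is bounded below. It is thus a $P^0$-supermartingale, and (\ref{rep}) shows that $K_T(\eta)$ is integrable. Then $|\int_0^tZdB|\le2\|\xi\|_\infty-K_T(\eta)$ for all $t$, so the stochastic integral is a true martingale. By Tonelli's theorem,
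$$F(0)-F(t)=\int_0^tE_{P^0}\big[2G(\eta_s)-\sigma_0^2\eta_s\big]ds.$$
This makes $F$ absolutely continuous, which contradicts Step 5. $\Box$

\end{document}
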